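\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\ITP}{ITP}
\DeclareMathOperator{\Coll}{Col}

\title[ITP at successors of singulars from Levy collapses]{The Super Tree Property at Many Successors of Singulars from Levy Collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

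\begin{document}

\begin{abstract}
The super tree property (ITP) is the combinatorial part of supercompactness. Adkisson proved from large cardinals that, for any countable ordinal $\theta$, it can hold at $\aleph_{\alpha+1}$ for all limit $\alpha<\theta$ at once. We give a short, direct proof of this theorem. The forcing is a plain product of Levy collapses, and only countably many supercompact cardinals are used. We then apply the same argument to an iteration, and obtain from a proper class of supercompact cardinals a model in which ITP holds at the successor of every singular cardinal.
\end{abstract}

\maketitle

\section{Introduction}

A regular cardinal $\ka$ has the tree property if there are no $\ka$-Aronszajn trees. Among inaccessible cardinals, this property picks out the weakly compact ones. It has two-cardinal versions that pick out larger cardinals: the strong tree property corresponds to strong compactness \cite{Jech73}, and the super tree property, or ITP, to supercompactness \cite{Magidor74}. All three can hold at accessible cardinals too, and a program going back to Magidor aims to make them hold at as many cardinals as possible.

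Successors of singular cardinals have been a particular obstacle. Magidor and Shelah \cite{MS} proved the tree property at the successor of a singular limit of strongly compact cardinals, and forced it at $\aleph_{\w+1}$. Sinapova \cite{Sinapova} lowered the hypothesis for $\aleph_{\w+1}$ to $\w$ supercompact cardinals, and Neeman \cite{Neeman} found a construction using only collapses. Fontanella \cite{Fontanella} obtained the strong tree property at $\aleph_{\w+1}$, and Hachtman and Sinapova \cite{HS} obtained ITP there.

Golshani and Hayut \cite{GH} forced the tree property at any countable initial segment of the successors of singulars, and Adkisson \cite[Theorem 3.1]{Adk} strengthened their conclusion to ITP. Both proofs start from a set $S$ of indestructibly supercompact cardinals of order type $\min(S)^+$, and both build on Neeman's method. To treat the successor of a singular cardinal $\nu$, that method collapses to $\w$ a carefully chosen cardinal $\rho$, which depends on $\nu$. One must therefore find many $\nu$ that share the same $\rho$, thread a closed set through them, and transfer branches from auxiliary models by means of projections between Easton collapses. Adkisson's proof also needs a further collapse, approximation lemmas, and the general ITP theorem of \cite{AdkITP}.

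We show that there is no need to choose $\rho$, and with it the rest of this machinery disappears. Theorem \ref{thm:main} obtains Adkisson's conclusion from the full support product of the Levy collapses between consecutive members of $S$. Its proof quotes only textbook facts about forcing. Section \ref{s:all} is not needed for that theorem. There we remove the restriction to countable cofinality, which answers the closing question of \cite{GH}: the tree property, and even ITP, can hold at the successor of every singular cardinal.

The outline of our argument is that of Magidor and Shelah: first shrink the levels to a fixed size below $\nu$, and then find branches with a second embedding. The first step has been the hard one (see the discussion in \cite{AdkNote}), and the new ingredient is Claim \ref{cl:narrow}, which carries it out with any countably closed generic embedding. Its diagonal argument is a relative of the branch lemma of \cite{MS}. Claim \ref{cl:branches} plays the role of the preservation lemmas for systems in \cite{Sinapova,Neeman,LH}, and the idea of using a power of the forcing comes from \cite{Neeman}. The ultrafilter in Lemma \ref{lem:measure} and the passage from a small set of branches to an ineffable one in Claim \ref{cl:ineffable} are adapted from \cite{HS}.

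\section{Preliminaries}

Let $\mu$ be a regular uncountable cardinal, let $\la\geq\mu$, and let $\Lambda=\Pow_\mu(\la)$.

\begin{defn}
A \emph{list} on $\Lambda$ is a sequence $d=\langle d_y\mid y\in\Lambda\rangle$ with $d_y\subseteq y$. Its \emph{level} at $z\in\Lambda$ is $L_z=\{d_y\cap z\mid z\subseteq y\in\Lambda\}$, and $d$ is \emph{thin} if all its levels have size less than $\mu$. An \emph{ineffable branch} of $d$ is a set $b\subseteq\la$ such that $d_y=b\cap y$ for stationarily many $y\in\Lambda$.

$\ITP(\mu,\la)$ states that each thin list on $\Lambda$ has an ineffable branch. \emph{ITP holds at $\mu$} if $\ITP(\mu,\la)$ is true for all $\la\geq\mu$.
\end{defn}

Limit ordinals are nonzero. A poset is \emph{$\gamma$-closed} if decreasing sequences of length less than $\gamma$ have lower bounds, and \emph{$\sigma$-closed} if it is $\w_1$-closed. It \emph{adds no $\tau$-sequences} if it adds no function from $\tau$ into the ground model. A supercompact cardinal $\ka$ is \emph{indestructible} if it stays supercompact after any $\ka$-directed closed forcing. For regular $\gamma$ and inaccessible $\ka>\gamma$, the Levy collapse $\Coll(\gamma,{<}\ka)$ is $\gamma$-directed closed, has size $\ka$, and collapses the cardinals strictly between $\gamma$ and $\ka$.

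We will use the following standard facts; see \cite{JechBook,Cummings}.

\begin{fact}\label{fact:standard}\leavevmode
\begin{enumerate}
\item (Easton) If $\PP$ is $\tau^+$-cc and $\Q$ is $\tau^+$-closed, then $\Q$ adds no $\tau$-sequences over the extension by $\PP$.
\item (Solovay) If $H_0\times H_1$ is generic over $V$ for a product, then any set of ordinals in $V[H_0]\cap V[H_1]$ is in $V$.
\item (Silver) Let $j\colon V\to M$ be elementary, $G$ be $\PP$-generic over $V$, and $G^*$ be $j(\PP)$-generic over $M$. If $j[G]\subseteq G^*$, then $j$ lifts to an elementary embedding $V[G]\to M[G^*]$.
\item A club in $\Pow_\mu(\la)$ contains the union of each of its nonempty directed subsets of size less than $\mu$.
\end{enumerate}
\end{fact}

Generic embeddings will enter the proof only through the following ultrafilters.

\begin{defn}
Let $\tau<\mu$ be an infinite cardinal. A \emph{$\tau$-measure on $\Lambda$} is an ultrafilter $U$ on the Boolean algebra $\Pow(\Lambda)^V$, lying in some generic extension of $V$, with these properties.
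\begin{enumerate}
\item[(M1)] $U$ contains every club of $V$.
\item[(M2)] If a set in $U$ is partitioned in $V$ into at most $\tau$ pieces, then one of the pieces is in $U$.
\item[(M3)] If $f\in V$ is a function with domain in $U$ and $f(y)\in y$ for all $y$ in its domain, then $\{y\mid f(y)\in z\}\in U$ for some $z\in\Lambda$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:measure}
Let $\tau<\ka\leq\mu$ and $\chi\geq|\Lambda|$. Suppose that some generic extension has an elementary embedding $j\colon V\to M$, with $M$ transitive, such that $j$ has critical point $\ka$, $j(\ka)>\chi$, and $j[\chi]\in M$. Then that extension contains a $\tau$-measure on $\Lambda$.
\end{lemma}

\begin{proof}
Let $u=\bigcup_{z\in\Lambda}j(z)$ and $U=\{A\in\Pow(\Lambda)^V\mid u\in j(A)\}$. Given a club $C\in V$, take a surjection $e\colon\chi\to C$ in $V$. Then $j[C]$ is the image of $j[\chi]$ under $j(e)$. So it belongs to $M$, where it is a directed subset of $j(C)$ of size less than $j(\mu)$. Its union is $u$, because $C$ is cofinal in $\Lambda$, and therefore $u\in j(C)$. Thus $U$ is an ultrafilter satisfying (M1). Property (M2) holds because $\tau$ is below the critical point. For (M3), we have $j(f)(u)\in u$, so $j(f)(u)\in j(z)$ for some $z\in\Lambda$.
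\end{proof}

\section{ITP along a countable segment}\label{s:countable}

We first show that suitable generic measures imply ITP, and then check that a product of Levy collapses provides them.

The usual way to shrink the levels of a list at $\nu^+$ is to enumerate each level in advance and to bound the relevant indices by a pigeonhole argument on $\nu^+$. That argument takes place in a collapse which has to preserve $\nu^+$, and this is the reason for the cardinal $\rho$ above. We allow the small subsets of the levels to be arbitrary instead. They can then be found by diagonalization, and it does no harm if $\nu^+$ is collapsed.

\begin{prop}\label{prop:criterion}
Let $\nu$ be a strong limit cardinal of cofinality $\w$, let $\la\geq\nu^+$, and let $\Lambda=\Pow_{\nu^+}(\la)$. Suppose that for every infinite cardinal $\tau<\nu$ there is a $\sigma$-closed poset $\R_\tau$ such that $\R_\tau$ forces that there is a $\tau$-measure on $\Lambda$, and $\R_\tau\times\R_\tau$ adds no $\tau$-sequences. Then $\ITP(\nu^+,\la)$ holds.
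\end{prop}

\begin{proof}
Let $d$ be a thin list on $\Lambda$. For $X\subseteq\Pow(\la)$ and $z\in\Lambda$, write
\[
X\uhr z=\{x\cap z\mid x\in X\},\qquad
[X]_z=\{y\in\Lambda\mid z\subseteq y\text{ and }d_y\cap z\in X\uhr z\}.
\]
Note that $[L_z]_z$ is the club $\{y\in\Lambda\mid z\subseteq y\}$. Fix an $\R_\w$-name $\dot U$ for an $\w$-measure. For $r\in\R_\w$, let $F_r=\{A\subseteq\Lambda\mid r\forces A\in\dot U\}$. This is a proper filter in $V$.

\begin{claim}\label{cl:narrow}
There are $r\in\R_\w$ and an infinite cardinal $\tau<\nu$ such that for every $z\in\Lambda$ there is $X_z\subseteq L_z$ with $|X_z|\leq\tau$ and $[X_z]_z\in F_r$.
\end{claim}

\begin{proof}
Suppose not. For a large regular $\Theta$, take $N\prec H_\Theta$ of size $\nu$ with $\nu+1\subseteq N$ and $\Lambda,d,\R_\w,\langle F_r\mid r\in\R_\w\rangle\in N$. Every element of $N$ of size at most $\nu$ is a subset of $N$. Let $w=N\cap\la\in\Lambda$, and partition $L_w$ into sets $Y_n$, $n<\w$, of size less than $\nu$. Starting from any $r_0\in\R_\w\cap N$, we build a decreasing sequence of conditions $r_n\in N$ such that
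\[
r_{n+1}\forces [Y_n]_w\notin\dot U.
\]
This suffices. The sets $[Y_n]_w$ partition the club $[L_w]_w$, so a lower bound of the $r_n$ would force that (M1) or (M2) fails.

Suppose that $r_n$ is given. The claim fails for $r_n$ and the cardinal $|Y_n|+\aleph_0$, both of which are in $N$, so some $z\in\Lambda\cap N$ witnesses this failure. Then $z\subseteq w$, and $X=Y_n\uhr z$ is a subset of $L_z$ of size at most $|Y_n|$. Hence $[X]_z\notin F_{r_n}$, and some extension of $r_n$ forces $[L_z\setminus X]_z\in\dot U$.

Choose in $N$ a partition of $L_z$ into countably many pieces of size less than $\nu$. By (M2), a further extension forces $[Z]_z\in\dot U$, where $Z=P\setminus X$ for one of the pieces $P$. Although $X$ need not be in $N$, the set $Z$ is: since $\nu$ is a strong limit, $\Pow(P)$ is an element of $N$ of size less than $\nu$, and so $\Pow(P)\subseteq N$. By elementarity there is $r_{n+1}\leq r_n$ in $N$ that forces $[Z]_z\in\dot U$. As $[Y_n]_w\subseteq[X]_z$ and $[X]_z$ is disjoint from $[Z]_z$, this condition is as required.
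\end{proof}

Fix such $r$, $\tau$ and $\langle X_z\mid z\in\Lambda\rangle$, and let $F=F_r$. Each $X_y$ is nonempty, so we may write $X_y=\{x_y^\eta\mid\eta<\tau\}$.

\begin{claim}\label{cl:branches}
In $V$ there are $B\subseteq\Pow(\la)$ of size at most $\tau$ and $z_0\in\Lambda$ such that distinct members of $B$ differ on $z_0$, and $[B]_z\in F$ whenever $z_0\subseteq z\in\Lambda$.
\end{claim}

\begin{proof}
Note that $2^\tau<\nu$. Let $H$ be $\R_{2^\tau}$-generic, and let $W\in V[H]$ be a $2^\tau$-measure. In $V[H]$, define
\[
b_\eta=\bigl\{\xi<\la\bigm|\{y\mid\xi\in x_y^\eta\}\in W\bigr\},\qquad B_H=\{b_\eta\mid\eta<\tau\}.
\]
We show first that for each $z\in\Lambda$, the set $[B_H]_z$ includes a member of $F$. For $y\supseteq z$, let
\[
T_y=\{(\eta,s)\in\tau\times X_z\mid x_y^\eta\cap z=s\}.
\]
The map $y\mapsto T_y$ is in $V$ and takes at most $2^\tau$ values, so it is constant on some $E\in W$. Fix $y\in E$. If $(\eta,s)\in T_y$, then $x_{y'}^\eta\cap z=s$ for all $y'\in E$, and hence $b_\eta\cap z=s$. Now let $v\in[X_y]_y\cap[X_z]_z$. Then $d_v\cap y=x_y^\eta$ for some $\eta$, and $(\eta,d_v\cap z)\in T_y$, so $d_v\cap z=b_\eta\cap z$. Thus $[B_H]_z$ includes $[X_y]_y\cap[X_z]_z$, which is in $F$.

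Now let $H_0\times H_1$ be generic for $\R_{2^\tau}\times\R_{2^\tau}$, and set $B=B_{H_0}\cap B_{H_1}$. Every member of $B$ is in $V$ by Fact \ref{fact:standard}(2). No $\tau$-sequences were added, so $B$ is in $V$ and has size at most $\tau$ there. For each pair of distinct members of $B_{H_0}\cup B_{H_1}$, pick an ordinal at which they differ, and let $z_0$ be the set of these ordinals. For the same reason, $z_0$ is in $V$ and belongs to $\Lambda$. If $z_0\subseteq z\in\Lambda$, then two members of $B_{H_0}\cup B_{H_1}$ that agree on $z$ are equal, so
\[
[B]_z=[B_{H_0}]_z\cap[B_{H_1}]_z.
\]
The left side is in $V$ and the right side includes a member of $F$. Therefore $[B]_z\in F$.
\end{proof}

\begin{claim}\label{cl:ineffable}
Some $b\in B$ is an ineffable branch of $d$.
\end{claim}

\begin{proof}
Suppose not. Intersecting at most $\tau$ clubs, we get a club $C$ such that $d_y\neq b\cap y$ for all $y\in C$ and $b\in B$. For $y\in C\cap[B]_{z_0}$, let $b^y$ be the unique member of $B$ that agrees with $d_y$ on $z_0$, and choose $f(y)\in y$ at which $d_y$ and $b^y$ differ.

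Force with $\R_\w$ below $r$ to obtain an $\w$-measure $U\supseteq F$. The domain of $f$ is in $U$, so by (M3) there is $z\in\Lambda$ with $\{y\mid f(y)\in z\}\in U$. We may enlarge $z$ so that $z_0\subseteq z$. Since $[B]_z\in U$, there is $y\in[B]_z$ with $f(y)\in z$. Then $d_y$ agrees on $z$ with a member of $B$, which must be $b^y$ because $z_0\subseteq z$. This contradicts $f(y)\in z$.
\end{proof}

Since $d$ was arbitrary, the proposition follows.
\end{proof}

We can now prove the main theorem. It contains \cite[Theorem 3.1]{Adk}, where the hypothesis is $\ot(S)=\min(S)^+$.

\begin{thm}\label{thm:main}
Let $\theta$ be a countable ordinal, and let $S$ be a set of indestructibly supercompact cardinals with $\ot(S)\geq\theta$. Then there is a generic extension in which ITP holds at $\aleph_{\alpha+1}$ for every limit ordinal $\alpha\leq\theta$.
\end{thm}

\begin{proof}
We may assume that $\theta$ is a limit ordinal. Choose an increasing continuous sequence $\langle\ka_i\mid i\leq\theta\rangle$ with $\ka_0=\w$ and $\ka_{i+1}\in S$ for all $i<\theta$. Let $G$ be generic for the full support product
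\[
\PP=\prod_{i<\theta}\CC_i,\qquad\text{where }\CC_i=\Coll(\ka_i^+,{<}\ka_{i+1}).
\]
We write $\PP_{<i}$, $G_{<i}$ and so on for the restrictions to intervals of coordinates.

We begin with the cardinals of $V[G]$. If $i$ is a successor ordinal, then $\ka_i$ is inaccessible, so $|\PP_{<i}|\leq\ka_i$, while $\PP_{\geq i}$ is $\ka_i^+$-closed. By Easton's lemma, all $\ka_i$-sequences of ordinals in $V[G]$ lie in $V[G_{<i}]$. Hence $\ka_i^+$ is preserved and $2^{\ka_i}<\ka_{i+1}$ in $V[G]$. It follows that for limit $\alpha\leq\theta$, the cardinal $\ka_\alpha$ is a strong limit of cofinality $\w$ in $V[G]$. There are no other uncountable limit cardinals up to $\ka_\theta$, since each interval $(\ka_i,\ka_{i+1}]$ retains at most two cardinals. So $\ka_\alpha=\aleph_\alpha^{V[G]}$ for all limit $\alpha\leq\theta$.

Fix a limit $\alpha\leq\theta$. In $V[G]$, let $\nu=\ka_\alpha$, $\la\geq\nu^+$, $\Lambda=\Pow_{\nu^+}(\la)$ and $\chi=|\Lambda|$, and let $\tau<\nu$ be an infinite cardinal. We must find a poset $\R_\tau$ as in Proposition \ref{prop:criterion}. Choose a successor ordinal $i<\alpha$ with $\tau\leq\ka_i$, and let $\ka=\ka_{i+1}$. The poset $\PP_{>i}$ is $\ka$-directed closed, so $\ka$ is supercompact in $V_1=V[G_{>i}]$. In $V_1$, take $j\colon V_1\to M$ with critical point $\ka$ such that $j(\ka)>\chi$ and $M$ is closed under $\chi$-sequences. Then $j$ fixes each condition of $\PP_{\leq i}$, and
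\[
j(\PP_{\leq i})=\PP_{\leq i}\times\R,\qquad\text{where }\R=\Coll\bigl(\ka_i^+,[\ka,j(\ka))\bigr)^{V_1}.
\]
If $H$ is $\R$-generic over $V[G]=V_1[G_{\leq i}]$, then $j$ lifts to an embedding of $V[G]$ into $M[G_{\leq i}\times H]$. By Lemma \ref{lem:measure}, $\R$ forces over $V[G]$ that there is a $\tau$-measure on $\Lambda$.

In $V_1$, both $\R$ and $\PP_{\leq i}$ are $\sigma$-closed, so $\R$ remains $\sigma$-closed in $V[G]$. Also, $\CC_i\times\R\times\R$ is $\ka_i^+$-closed in $V_1$ and $|\PP_{<i}|\leq\ka_i$. By Easton's lemma, $\CC_i\times\R\times\R$ adds no $\ka_i$-sequences over $V_1[G_{<i}]$, and so $\R\times\R$ adds none over $V[G]$. Thus we can take $\R_\tau=\R$, and Proposition \ref{prop:criterion} gives $\ITP(\nu^+,\la)$ in $V[G]$.
\end{proof}

\section{Singulars of all cofinalities}\label{s:all}

Adkisson \cite{AdkCof,Adk} also obtained the strong tree property at successors of singulars of several cofinalities at once. Our argument gives ITP in that setting, for segments of any length. At uncountable cofinalities the posets $\R_\tau$ need more closure in the final model, and to get it we replace the product by an iteration. Iterations of this kind were used by Magidor \cite{Magidor82} for stationary reflection; compare also Lambie-Hanson's model \cite{LH} in which every narrow system has a cofinal branch.

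\begin{thm}\label{thm:all}\leavevmode
\begin{enumerate}
\item Let $\theta$ be a limit ordinal, and let $\langle\ka_i\mid i\leq\theta\rangle$ be an increasing continuous sequence of infinite cardinals with every $\ka_{i+1}$ supercompact. There is a $\ka_0^+$-closed forcing extension in which the limit cardinals in $(\ka_0,\ka_\theta]$ are exactly the $\ka_\alpha$ for limit $\alpha\leq\theta$, and ITP holds at the successor of each singular one.
\item If there is a proper class of supercompact cardinals, then in a class generic extension satisfying ZFC, ITP holds at the successor of every singular cardinal.
\end{enumerate}
\end{thm}

We need a version of Proposition \ref{prop:criterion} for arbitrary cofinality, and Magidor's absorption lemma.

\begin{lemma}\label{lem:anycof}
Proposition \ref{prop:criterion} holds for singular strong limit cardinals $\nu$ of any cofinality $\delta$, provided that the posets $\R_\tau$ are $\delta^+$-closed.
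\end{lemma}

\begin{proof}
Use $\R_\delta$ and a name $\dot U$ for a $\delta$-measure in place of $\R_\w$ and the $\w$-measure. The cofinality of $\nu$ was used only in Claim \ref{cl:narrow}. There, since $\nu^{<\delta}=\nu$, we may take $N$ closed under sequences of length less than $\delta$. Partition $L_w$ and $L_z$ into $\delta$ pieces of size less than $\nu$, and define $r_n$ for all $n<\delta$. Successor steps are unchanged. At a limit step the sequence built so far is in $N$, so it has a lower bound in $N$. The whole sequence has a lower bound by $\delta^+$-closure, which gives the same contradiction.
\end{proof}

\begin{fact}[{\cite[Lemma 3]{Magidor82}}]\label{fact:absorb}
Let $\gamma<\ka<\ka'$, with $\gamma$ regular and $\ka,\ka'$ inaccessible. Let $\dot\TT$ be a $\Coll(\gamma,{<}\ka)$-name for a separative $\gamma$-closed poset of size less than $\ka'$. Then $\Coll(\gamma,{<}\ka')$ is equivalent to an iteration $\Coll(\gamma,{<}\ka)*\dot\TT*\dot\Q$ with $\dot\Q$ forced to be $\gamma$-closed, by an equivalence that is the identity on $\Coll(\gamma,{<}\ka)$.
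\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For (1), let $G=G_\theta$ be generic for the full support iteration $\langle\PP_i\mid i\leq\theta\rangle$ that forces at stage $i$ with $\Coll(\gamma_i,{<}\ka_{i+1})^{V[G_i]}$. Here $G_i$ is the generic for $\PP_i$, and $\gamma_i$ is the least cardinal of $V[G_i]$ above $\ka_i$. By induction $|\PP_i|<\ka_{i+1}$, so $\ka_{i+1}$ is supercompact in $V[G_i]$ by the Levy--Solovay theorem. The rest of the iteration is separative and $\gamma_i$-directed closed in $V[G_i]$: lower bounds are built one coordinate at a time, and there is no condition on supports to check. Hence $\gamma_i$ is a cardinal and $2^{\ka_i}<\ka_{i+1}$ in $V[G]$. As before, the limit cardinals of $V[G]$ in $(\ka_0,\ka_\theta]$ are the $\ka_\alpha$ for limit $\alpha$, and they are strong limits.

Let $\nu=\ka_\alpha$ be singular in $V[G]$, and fix $\la$, $\Lambda$ and $\tau$ as in the proof of Theorem \ref{thm:main}. Choose $i<\alpha$ with $\tau,\cf(\nu)\leq\ka_i$, and let $\gamma=\gamma_i$, $\ka=\ka_{i+1}$ and $V_1=V[G_i]$. By Lemma \ref{lem:anycof}, it is enough to find a $\gamma$-closed poset in $V[G]$ that adds a $\tau$-measure on $\Lambda$.

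Write $V[G]=V_1[g][K]$, where $g$ is generic for $\Coll(\gamma,{<}\ka)$ and $K$ is generic for the $\ka$-directed closed tail $\TT$. Take $\chi\geq|\Lambda|$ so large that $\TT$ has a name in $H_\chi^{V_1}$. In $V_1$, take $j\colon V_1\to M$ with critical point $\ka$ such that $j(\ka)>\chi$ and $M$ is closed under $\chi$-sequences. Fact \ref{fact:absorb}, applied in $M$ with $\ka'=j(\ka)$, gives a $\gamma$-closed poset $\Q\in M[g][K]$. Forcing with $\Q$ over $V[G]$ yields an $M$-generic filter $g^*\supseteq g$ on $j(\Coll(\gamma,{<}\ka))$ with $K\in M[g^*]$. So $j$ lifts to an embedding $V_1[g]\to M[g^*]$.

The restriction of $j$ to the transitive closure of the name for $\TT$ is in $M$, so $j[K]\in M[g^*]$. It is a directed subset of $j(\TT)$ of size less than $j(\ka)$, and therefore has a lower bound $m$. Forcing with $j(\TT)$ below $m$ lifts $j$ to $V[G]$, and Lemma \ref{lem:measure} gives a $\tau$-measure. Both of these forcing steps are $\gamma$-closed in the relevant extensions of $M$. They are also $\gamma$-closed in the corresponding extensions of $V_1$, because all these models have the same sequences of ordinals of length less than $\gamma$. Their two-step iteration is the required poset.

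For (2), take $\ka_0=\w$ and continue the iteration through all the ordinals, with set-sized supports. The tails are arbitrarily closed, so by the usual argument for such iterations the extension $V[G]$ satisfies ZFC. Every singular cardinal $\nu$ of $V[G]$ is some $\ka_\alpha$. Given $\la\geq\nu^+$, choose a limit $\theta$ with $\ka_\theta>(2^\la)^{V[G]}$. The tail after stage $\theta$ adds no $\ka_\theta$-sequences. So $V[G_\theta]$ and $V[G]$ agree on $\cf(\nu)$, $\nu^+$ and $\Lambda$, and they have the same lists on $\Lambda$ and the same subsets of $\Lambda$. By (1), $\ITP(\nu^+,\la)$ holds in $V[G_\theta]$, and hence in $V[G]$.
\end{proof}

For example, take $\ka_0=\aleph_\w$ and $\theta=\w_\w$ in (1). All the $\aleph_n$ are preserved, and ITP holds at the successor of every singular cardinal in $(\aleph_\w,\aleph_{\w_\w}]$. This covers all the segments considered in \cite[Theorem 4.1]{Adk}, with ITP in place of the strong tree property.

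\end{document}
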